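# Optimal global subelliptic estimates for Kramers–Fokker–Planck operators with polynomial potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all polynomial potentials, of any degree and in any dimension, for which the Kramers–Fokker–Planck operator satisfies the global subelliptic estimate up to a power of a logarithm. For every other polynomial a power is lost. Below the critical exponent in our condition, and also at the critical exponent in the plane, we find the optimal powers of the logarithm. They are 1/2, 2/3, 1, 2/3, in place of the powers 1, 1, 1, 1 obtained by Ben Said under stronger assumptions.

**MSC:** 35Q84, 35H20, 35P05, 47A10, 14P10

## 1. Introduction and main results

For a real potential $V\in C^\infty(\mathbb R^d)$, consider the Kramers–Fokker–Planck operator on $L^2(\mathbb R^{2d})$,
$$K_V=X_V+O_p,\qquad X_V=p\cdot\partial_q-\nabla V(q)\cdot\partial_p,\qquad O_p=\tfrac12(D_p^2+p^2).$$
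It is essentially maximal accretive on $C_0^\infty$ [HeNi, Proposition 5.5], so estimates proved on $C_0^\infty$ extend to $D(K_V)$. Since
$$\operatorname{Re}\langle K_Vu,u\rangle=\|O_p^{1/2}u\|^2\ge \tfrac d2\|u\|^2,\tag{1.1}$$
$K_V$ is invertible and remainders $\|u\|$ can be omitted.

Global subelliptic estimates for $K_V$ were developed by Hérau–Nier [HerNi] and Helffer–Nier [HeNi] to study the return to equilibrium. Li [Li1] controlled the weight $|\nabla V|^{2/3}$ when $|\mathrm{Hess}\,V|\le C\langle\nabla V\rangle^s$ with $s<4/3$. In [Li2] he controlled $|\nabla V|^{1/16}$ under a one-sided bound with $s=4/3$. Ben Said, Nier and Viola [BNV] proved uniform estimates for quadratic potentials. The results closest to ours are those of Ben Said [Be1, Be2], recalled below.

**Notations.** Tensors carry the Euclidean norm, and $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$. We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on $V$. Let $\mathrm{Tr}_{\pm,V}\ge0$ be the traces of the positive and negative parts of $\mathrm{Hess}\,V$. Set
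$$m=1+|\nabla V|^{2/3}+\mathrm{Tr}_{-,V}^{1/2},\qquad L_a(s)=\frac{s}{\log^a(e+s)},$$
$$\Lambda_1=O_p,\quad \Lambda_2=\langle\nabla V\rangle^{2/3},\quad \Lambda_3=\langle \mathrm{Hess}\,V\rangle^{1/2},\quad \Lambda_4=\langle D_q\rangle^{2/3}.$$
We are concerned with the estimates
$$\sum_{i=1}^4\|L_a(\Lambda_i)u\|\lesssim\|K_Vu\|,\qquad u\in D(K_V).\tag{$S_a$}$$

**Assumption $(A_s)$.** On $\mathbb R^d$, $\ \mathrm{Tr}_{+,V}\lesssim m^2$ and $|\nabla^3V|\lesssim m^s$.

Theorem 1.1 of [Be1] gives $(S_1)$ for polynomials satisfying Assumption 1 of that paper. That assumption implies $|\mathrm{Hess}\,V|+|\nabla^3V|^{4/3}\lesssim m^2$, hence $(A_{3/2})$. In [Be2], $(S_1)$ is proved for a class of homogeneous potentials, which satisfy $(A_2)$ away from the origin.

**Theorem 1.1.** *Assume that either*

*(a) $V$ is smooth and satisfies $(A_s)$ for some $s<5/2$, or*

*(b) $d=2$ and $V$ is a polynomial satisfying $(A_{5/2})$.*

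*Then, with $(a_1,a_2,a_3,a_4)=(\frac12,\frac23,1,\frac23)$,*
$$\sum_{i=1}^4\|L_{a_i}(\Lambda_i)u\|\lesssim\|K_Vu\|,\qquad u\in D(K_V).\tag{1.2}$$

The next theorem shows that a polynomial satisfies some $(S_a)$ if and only if it satisfies $(A_{5/2})$.

**Theorem 1.2.** *Let $V$ be a polynomial of degree at most $r$, where $r\ge3$.*

*(i) If*
$$|\mathrm{Hess}\,V|\lesssim\langle\nabla V\rangle^{4/3},\tag{1.3}$$
*then $(A_{5/2})$ and $(S_0)$ hold.*

*(ii) If $(A_{5/2})$ holds, then $(S_{3+\log r})$ holds.*

*(iii) If $(A_{5/2})$ fails, then $\|\Lambda_3^{1-\delta}u\|\lesssim\|K_Vu\|$ is false for some $\delta>0$.*

We say that the $i$-th term of (1.2) *cannot be improved* if $\|\Phi(\Lambda_i)u\|\lesssim\|K_Vu\|$ is false for every $\Phi\ge0$ such that $\Phi/L_{a_i}\to\infty$ at infinity.

**Theorem 1.3.** *For every polynomial satisfying $(A_{5/2})$ but not (1.3), the first and third terms cannot be improved. For $V=q_1q_2q_3$, none of the four terms can be improved.*

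The polynomial $q_1q_2q_3$ is harmonic and cubic, with $|\mathrm{Hess}\,V|\asymp|q|$, so it satisfies the assumption of [Be1]. Thus (1.2) is already optimal in that class.

**Corollary 1.4.** *For polynomials on $\mathbb R^2$, the properties $(S_1)$, (1.2) and $(A_{5/2})$ are equivalent. In any dimension, if a polynomial satisfies $(A_{5/2})$, then $K_V$ has compact resolvent exactly when $m\to\infty$ at infinity.*

*Proof.* The first assertion combines Theorems 1.1(b) and 1.2(iii). If $m\to\infty$, Theorem 1.2(ii) and Rellich's criterion give compactness. If $m(q_n)$ stays bounded while $q_n\to\infty$, Lemma B.1 shows that $\nabla V$ is uniformly bounded on the balls $B(q_n,1)$. Translates of one test function then contradict compactness. ∎

**Remark 1.5.** Theorem 1.1(b) is false in dimension four, where even $(S_1)$ can fail under $(A_{5/2})$ (Example 3). We do not settle its analogue in dimension three, and we do not claim that the exponent $3+\log r$ is optimal.

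Localization to nearly quadratic potentials follows [Be1], and limiting polynomials come from [HeNo, HeNi]. Lemma 2.1 uses commutators in the spirit of [Bo, Li1]. Lemma 2.2 extends an estimate of [BNV] to nonquadratic potentials; its mechanism is the logarithmic exit time from a saddle, as in [Ki]. The pair of losses $\log$ and $\sqrt{\log}$ has a counterpart for trapped Schrödinger operators [BBR, DV].

## 2. Preliminary results

A *model potential* is a smooth real function $U$ whose derivatives of each order $\ge2$ are bounded. Then $K_U$ preserves the Schwartz space. The constants in the next two lemmas do not depend on $U$. Separating $s\le\lambda^{1/2}$ from $s>\lambda^{1/2}$, we have
$$L_{a+N}(s)\le 2^N\log^{-N}(e+\lambda)\,L_a(s)+\lambda^{1/2}\qquad(a,N\ge0,\ \lambda\ge1).\tag{2.1}$$

**Lemma 2.1.** *Let $U$ be a model potential with $|\mathrm{Hess}\,U|\le\lambda^2$, $\lambda\ge1$, and form the $\Lambda_i$ with $U$. Let $\vartheta\in\{0,1\}$, $\ell=\log^\vartheta(e+\lambda)$ and*
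$$E=\|K_Uu\|+\lambda^{1/2}\|O_p^{1/2}u\|.$$
*Then, for each fixed $c>0$,*
$$\sum_i\|L_{\vartheta a_i}(\Lambda_i)u\|\lesssim\ell^{-1/2}E+\lambda\ell^{-1}\|u\|,\tag{2.2}$$
$$\lambda\|1_{\{\Lambda_2\ge c\lambda\}}u\|\lesssim E.\tag{2.3}$$

*Proof.* For $\xi\in\mathbb R^d$ put $\Gamma=(\lambda^3+|\xi|^2)^{1/3}$, $b=\xi/\Gamma$ and $\gamma=|\xi|\Gamma^{-1/2}$. Then
$$\xi\cdot b=\gamma^2,\qquad |b|^2\le\gamma,\qquad \lambda^{1/2}|b|\le\gamma,\qquad\Gamma\le\lambda+|b|^2.$$
Write $X=X_U$, and let $(Y,Z)$ be either $(p,\nabla U)$ or $(D_p,D_q)$. The components of $Y$ and $Z$ commute, $Z$ commutes with $O_p$, and $[X,Y]=-Z$. Moreover
$$\|[X,b_k(Z)]u\|\lesssim\lambda\|Yu\|.\tag{2.4}$$
For the first pair this follows from $|\nabla b|\lesssim\lambda^{-1}$. For the second,
$$[X,b_k(D_q)]=-\sum_l[\partial_lU,b_k(D_q)]\partial_{p_l}.$$
When $\lambda=1$, $\nabla b$ is a symbol of order $-2/3$, so its inverse Fourier transform is integrable. By scaling, the $L^1$ norm is $C/\lambda$ in general. Since $\partial_lU$ is $\lambda^2$-Lipschitz, Schur's test gives (2.4).

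Put $S=E+\|O_pu\|$, so that $\|Xu\|\le S$. Put also $G=\|\gamma(Z)u\|$ and $F=Y\cdot b(Z)$. We have
$$[X,F]=-\gamma(Z)^2+Y\cdot[X,b(Z)],\qquad \|Fu\|^2\le2\langle O_pu,\gamma(Z)u\rangle\le2SG.$$
Hence $G^2\le2\|Xu\|\|Fu\|+C\lambda\|Yu\|^2\lesssim S^{3/2}G^{1/2}+S^2$, and so $G\lesssim S$.

Next apply (1.1) to each $b_k(Z)u$. By (2.4),
$$\sum_k\|Yb_k(Z)u\|^2\lesssim\|K_Uu\|\,G+\lambda^{1/2}\|Yu\|\,G\lesssim ES.$$
Therefore $|\langle Y\cdot Zu,u\rangle|\le G\|\Gamma(Z)^{1/2}Yu\|\lesssim E^{1/2}S^{3/2}$. The identity
$$\|K_Uu\|^2=\|Xu\|^2+\|O_pu\|^2+\langle(p\cdot\nabla U+D_p\cdot D_q)u,u\rangle$$
now gives $S^2\lesssim E^2+E^{1/2}S^{3/2}$. We conclude that
$$\|O_pu\|+\|\gamma(\nabla U)u\|+\|\gamma(D_q)u\|\lesssim E.$$
Since $\gamma\asymp\min(\lambda^{-1/2}|\xi|,|\xi|^{2/3})$, this proves (2.3). The same equivalence gives $\langle\xi\rangle^{2/3}\lesssim\lambda\ell^{-1/3}+\ell^{1/6}\gamma(\xi)$. Together with $\Lambda_3\lesssim\lambda$ and (2.1), this proves (2.2). ∎

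**Lemma 2.2.** *There is $\eta=\eta(d)\in(0,1)$ with the following property. Let $H$ be a symmetric matrix with an eigenvalue $-\nu^2$, $\nu>0$. If $U$ is a model potential with $|\mathrm{Hess}\,U-H|\le\eta\nu^2$, then*
$$\nu\|u\|\lesssim\log(e+\nu)\,\|K_Uu\|.$$

*Proof.* Let $A=H/\nu^2$, and let $\mathbf e$ be a unit vector with $A\mathbf e=-\mathbf e$.

**Step 1.** Suppose that $y=0$ for $s\le0$ and
$$y''+(A+R(s))y=1_{[0,1]}\mathbf e,\qquad|R(s)|\le\eta.\tag{2.5}$$
We claim that $\|y'\|_{L^2(0,S)}\ge cS^{-1/2}e^{S/2}$ for $S\ge2$.

Choose $a\in[\frac12,\frac34]$ with $\operatorname{dist}(-a^2,\operatorname{Spec}A)\ge c_d>0$. Then $((a+i\tau)^2+A)^{-1}$ is bounded by some $C_d$ for $\tau\in\mathbb R$. Write $\|f\|_a=\|e^{-as}f\|_{L^2}$. Take a cutoff $\chi$ equal to $1$ for $s\le S-1$ and to $0$ for $s\ge S$. With $g=2\chi'y'+\chi''y$,
$$(\partial_s^2+A)(\chi y)=1_{[0,1]}\mathbf e-R\chi y+g.$$
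For small $\eta$, Plancherel's theorem gives $\|\chi y\|_a\lesssim1+\|g\|_a$. The left side of the equation is orthogonal to $e^{-s}\mathbf e$. Since $a\le\frac34$, it follows that $1\lesssim\eta\|\chi y\|_a+\|g\|_a$. Thus $\|g\|_a\ge c$ if $\eta$ is small. The claim follows from $\|g\|_a\lesssim e^{-S/2}S^{1/2}\|y'\|_{L^2(0,S)}$.

Fix $S=C\log(e+\nu)$ so that $\|y'\|_{L^2(0,S)}\ge2\nu$ for all such $y$, and put $T=S/\nu$.

**Step 2.** Let $B$ be a Brownian motion, and let $z_t=(q_t,p_t)$ solve
$$dq_t=p_t\,dt,\qquad dp_t=-\nabla U(q_t)\,dt+dB_t,\qquad z_0=z.$$
The equation can be solved path by path, and $z\mapsto z_t$ preserves Lebesgue measure.

Let $\tilde z_t$ be the solution driven by $B+\varphi$, where $\varphi(t)=\nu^{1/2}\min(t,1/\nu)\mathbf e$. Then $\tilde q_t-q_t=\nu^{-3/2}y(\nu t)$, where $y$ solves an equation of the form (2.5). Consequently $\int_0^T|\tilde p_t-p_t|^2dt\ge4$. So at least one of the paths $B$ and $B+\varphi$ lies in the event $\mathcal E=\{\int_0^T|p_t|^2dt\ge1\}$.

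Since $\int|\varphi'|^2=1$, the Cameron–Martin formula and Cauchy–Schwarz give
$$1\le\mathbb P(\mathcal E)+(e\,\mathbb P(\mathcal E))^{1/2}.$$
Thus $\mathbb P(\mathcal E)\ge1/9$ for every $z$.

Set $\mathcal P_tf(z)=\mathbb E[f(z_t)\exp(-\frac12\int_0^t|p_s|^2ds)]$. By Cauchy–Schwarz and preservation of measure,
$$\|\mathcal P_t\|^2\le\sup_z\mathbb E\exp\Big(-\int_0^t|p_s|^2ds\Big).$$
Hence $\|\mathcal P_t\|\le1$ and $\|\mathcal P_T\|\le1-c$. Itô's formula gives $u=\mathcal P_Tu+\int_0^T\mathcal P_tK_U^*u\,dt$, so $c\|u\|\le T\|K_U^*u\|$. Finally, $p\mapsto-p$ conjugates $K_U^*$ to $K_U$. ∎

**Lemma 2.3.** *Let $w\ge0$ be a function of $(q,p)$ with $\|wu\|\le C\|K_Vu\|$ on $D(K_V)$. Then $\|wu\|\le C\|(K_Vu)_+\|$ for $0\le u\in C_0^\infty$.*

*Proof.* For real $f\in C_0^\infty$, integration by parts gives $-\langle K_Vf,f_-\rangle\ge\frac d2\|f_-\|^2$. This extends to real $f\in D(K_V)$, so $K_V^{-1}$ preserves positivity. Hence $0\le u\le K_V^{-1}(K_Vu)_+$. ∎

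## 3. Proof of Theorem 1.1(a)

Slow weights and their partitions of unity are described in Appendix A.

**Proposition 3.1.** *Assume $\mathrm{Tr}_{+,V}\lesssim m^2$, and let $\sigma$ be a slow weight with $|\nabla^3V|^{2/5}\lesssim\sigma\lesssim m$. Take $\vartheta=1$; if (1.3) holds, one may take $\vartheta=0$. For small $\kappa>0$,*
$$\sum_i\|L_{\vartheta a_i}(\Lambda_i)u\|\lesssim\|K_Vu\|\tag{3.1}$$
*when $u$ is supported over a ball $B=B(q_0,\kappa\sigma(q_0)^{-1/2})$, uniformly in $q_0$. For each $N\ge0$ and all $u\in C_0^\infty$,*
$$\sum_i\|L_{\vartheta a_i+N}(\Lambda_i)u\|\lesssim\|K_Vu\|+\|L_N(\sigma)u\|.\tag{3.2}$$

*Proof.* Put $\sigma_0=\sigma(q_0)$, $H=\mathrm{Hess}\,V(q_0)$ and $\lambda=\sigma_0+|H|^{1/2}$. Cut off the second-order Taylor remainder of $V$ at $q_0$ inside the doubled ball. This gives a model potential $U$, equal to $V$ on $B$, with
$$|\mathrm{Hess}\,U-H|\le C_0\kappa\sigma_0^2.$$
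For $C_0\kappa\le1$ we have $|\mathrm{Hess}\,U|\le\lambda^2$.

Let $\nu(q)^2$ be the negative part of the lowest eigenvalue of $\mathrm{Hess}\,V(q)$. On $B$, the hypotheses give
$$\lambda\le C_1(\Lambda_2+\vartheta\nu),\qquad\nu\le\nu(q_0)+(C_0\kappa)^{1/2}\lambda,$$
with $C_0,C_1$ independent of $q_0$ and $\kappa$. Take $C_0\kappa\le\eta/(4C_1)^2$.

**Case 1: $\vartheta\nu(q_0)\ge\lambda/(4C_1)$.** Lemma 2.2 gives $\lambda\|u\|\lesssim\log(e+\lambda)\|K_Vu\|$.

**Case 2: $\vartheta\nu(q_0)<\lambda/(4C_1)$.** Then $\Lambda_2\ge\lambda/(2C_1)$ on $B$. By (2.3) and (1.1),
$$\lambda\|u\|\lesssim\|K_Vu\|+(\lambda\|u\|\|K_Vu\|)^{1/2},$$
so $\lambda\|u\|\lesssim\|K_Vu\|$.

In both cases $\lambda\|u\|\lesssim\ell\|K_Vu\|$, and hence $E\lesssim\ell^{1/2}\|K_Vu\|$. Now (2.2) gives (3.1).

For (3.2), let $u_j=\chi_ju$ as in Lemma A.1. Put $w_j=\log^{-N}(e+\sigma(q_j))$ and $J^2=\sum_jw_j^2\|K_Vu_j\|^2$. By (A.1) and (1.1),
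$$J^2\lesssim\|K_Vu\|^2+\sum_jw_j^2\sigma(q_j)\|pu_j\|^2\lesssim\|K_Vu\|^2+J\|L_N(\sigma)u\|.$$
Thus $J\lesssim\|K_Vu\|+\|L_N(\sigma)u\|$. Use (A.2), then (2.1) with $\lambda=\sigma(q_j)$, then (3.1). These bound the left side of (3.2) by $C(J+\|\sigma^{1/2}u\|)$, which suffices. ∎

*Proof of Theorem 1.1(a).* We may assume $s\ge1$. Define
$$\varrho(q)=\max\Big\{t\in(0,1]:\ t^5\max_{\bar B(q,t)}|\nabla^3V|\le1\Big\}.$$
By inclusion of balls, $\varrho$ is 1-Lipschitz. So $\sigma=\varrho^{-2}$ is slow, and $|\nabla^3V|\le\sigma^{5/2}$.

Choose $\delta>0$ with $s(1+\delta)<\frac52-5\delta$. Given $q_0$, put $\mu=\max(m(q_0),\mu_0)$ and $t=\mu^{\delta-1/2}$, where $\mu_0$ is a large constant. Suppose $m\le\mu^{1+\delta}$ on a closed ball centred at $q_0$ of radius at most $t$. On this ball we obtain successively
$$|\nabla^3V|\le t^{-5},\qquad|\mathrm{Hess}\,V|\lesssim\mu^2,\qquad|\nabla V|\lesssim\mu^{3/2+\delta},\qquad m\le C\mu^{1+2\delta/3}<\mu^{1+\delta}.$$
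By continuity these bounds hold on $\bar B(q_0,t)$. Therefore $\sigma\lesssim m^{1-2\delta}$.

Apply (3.2) with $N=0$ and $\vartheta=1$. Since $\sigma\le\varepsilon(L_{2/3}(\Lambda_2)+L_1(\Lambda_3))+C_\varepsilon$ for every $\varepsilon>0$, the remainder is absorbed. ∎

## 4. Proof of Theorem 1.2(i), (ii) and Theorem 1.1(b)

For a polynomial $V$ of degree at most $r$, put
$$M_k=\langle\nabla^kV\rangle^{2/(k+2)},\qquad\theta_k=\log M_k,\qquad M=\max_{1\le k\le r}M_k.$$
By Lemma B.1, $M$ is slow, and $M\lesssim m$ under each hypothesis considered in this section. So Proposition 3.1 applies with $\sigma=M$. Its remainder is no longer small, and we control it by a conjugation.

**Lemma 4.1.** *Let $\omega(q)\ge c>0$ be locally bounded, and suppose that*
$$\|\omega v\|\lesssim\|\omega^{-1}K_Vv\|+\|O_p^{1/2}v\|,\qquad v\in C_0^\infty.\tag{4.1}$$
*There is $\delta>0$ such that, if $\phi(q)>0$ is locally Lipschitz, $\phi\lesssim\omega$ and $|\nabla\log\phi|\le\delta\omega$, then*
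$$\|\omega\phi u\|+\|\phi O_p^{1/2}u\|\lesssim\|K_Vu\|.$$

*Proof.* Since $\|O_p^{1/2}v\|^2\le\|\omega^{-1}K_Vv\|\|\omega v\|$, (4.1) gives $\|\omega v\|+\|O_p^{1/2}v\|\lesssim\|\omega^{-1}K_Vv\|$. By mollification this applies to $v=\phi u$. For this $v$ we have $\|\omega^{-1}K_Vv\|\le C\|K_Vu\|+\delta\|pv\|$, and the last term is absorbed. ∎

To construct $\phi$, set $\beta_r=2$ and $\beta_k=\beta_{k+1}+2/(k+3)$, so that $\beta_1\le2+2\log r$. For $A,B\ge1$ and $\vartheta\in\{0,1\}$ put
$$g(\theta)=A+\vartheta\log(1+\theta),\qquad f_k(\theta)=\theta-\beta_kg(\theta),\qquad\psi=\max\big(B,f_1(\theta_1),\dots,f_r(\theta_r)\big).$$

**Lemma 4.2.** *If $B$ is large in terms of $A$ and $r$, then*
$$|\nabla\psi|\le Ce^{-A}M^{1/2}\log^{-\vartheta}(e+M)\quad\text{a.e.},$$
*with $C$ absolute. Also $L_{\vartheta\beta_1}(M)\lesssim e^\psi\lesssim L_{2\vartheta}(M)$, with constants depending on $A$ and $B$.*

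*Proof.* The second assertion follows from $2\le\beta_k\le\beta_1$. For the first, take $B$ so that $\theta-g(\theta)\ge\beta_1$ for $\theta\ge B$. Note that $0<f_k'\le1$ on $[\beta_1,\infty)$ and that $\theta_r$ is constant.

At almost every point where $\nabla\psi\ne0$, there is $k<r$ with $\psi=f_k(\theta_k)\ge B$ and $|\nabla\psi|\le|\nabla\theta_k|$. The number $\theta'=\theta_k-\frac2{k+3}g(\theta_k)$ is at least $\beta_1$, and
$$f_{k+1}(\theta')\ge f_k(\theta_k)\ge f_{k+1}(\theta_{k+1}).$$
Hence $\theta_{k+1}\le\theta'$, and
$$|\nabla\theta_k|\le\frac{|\nabla^{k+1}V|}{\langle\nabla^kV\rangle}\le e^{\frac{k+3}2\theta_{k+1}-\frac{k+2}2\theta_k}\le e^{-A}\frac{M_k^{1/2}}{(1+\log M_k)^\vartheta}.$$
Since $1\le M_k\le M$, the assertion follows. ∎

*Proof of Theorem 1.2(i), (ii).* Take $\vartheta=0$ for (i) and $\vartheta=1$ for (ii). Since $M\lesssim\Lambda_2+\Lambda_3$, (3.1) gives $\|L_\vartheta(M)\chi_jv\|\lesssim\|K_V\chi_jv\|$. Multiply by $M(q_j)^{-1/2}$, square, and sum using (A.1). This gives (4.1) with $\omega=M^{1/2}\log^{-\vartheta}(e+M)$.

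For large $A$, Lemma 4.1 applies to $\phi=e^{\psi/2}$. It gives $\|L_N(M)u\|\lesssim\|K_Vu\|$ with $N=\vartheta(2+\log r)$. Insert this in (3.2). ∎

*Proof of Theorem 1.1(b).* In the plane, the logarithmic loss is confined to finitely many thin tubes.

**Step 1: the tubes.** Consider the zero sets of those $\partial_iV$ that do not vanish identically. Outside a disc they consist of finitely many branches. Each is a semialgebraic graph $q_2=\varphi(q_1)$, $q_1>t_0$, with $\varphi'\to0$, in orthonormal coordinates given by its asymptotic direction.

Keep only the branches along which $M/M_1\to\infty$. Let $\mu(t)$ and $H(t)$ be the values of $M$ and $\mathrm{Hess}\,V$ at $(t,\varphi(t))$. Then $\mu\to\infty$. Since $M\lesssim m$, the matrix $H(t)$ has an eigenvalue $\le-c\mu(t)^2$ for large $t$. By Puiseux expansion, these functions are smooth for large $t$, and $\varphi''$, $\mu^{-2}H'$ and $\frac d{dt}\theta_k(t,\varphi(t))$ are bounded.

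For two branches with the same direction, $\mu^{1/2}|\varphi-\tilde\varphi|$ has a limit in $[0,\infty]$. Since $M$ is slow, vanishing of this limit is an equivalence relation. Keep one branch in each class.

For small $\kappa$ and then large $t_0$, the tubes
$$\{q_1>t_0,\ |q_2-\varphi(q_1)|<3\kappa\mu(q_1)^{-1/2}\}$$
are disjoint. In them $M\asymp\mu$ and $|\mathrm{Hess}\,V-H|\le C\kappa\mu^2$, with $C$ independent of $\kappa$. Let $\mathcal T$ be the union of the thinner tubes obtained by replacing $(t_0,3\kappa)$ with $(t_0+4,\kappa/2)$. Choose a smooth $0\le\zeta\le1$, equal to $1$ on $\mathcal T$, supported in the tubes with parameters $(t_0+3,\kappa)$, and satisfying $|\nabla\zeta|\lesssim M^{1/2}$.

We claim that $M\lesssim\Lambda_2$ outside $\mathcal T$. Otherwise some sequence $q_n\notin\mathcal T$ produces a limiting polynomial $W$ (Appendix B) with $\nabla W(0)=0$. By Lemma B.1, $\mathrm{Hess}\,W(0)\ne0$, so some $\partial_iW$ changes sign at $0$. Hence $\partial_iV\not\equiv0$ vanishes at points within $o(M(q_n)^{-1/2})$ of $q_n$, and $M/M_1\to\infty$ at these points. For large $n$ they lie on branches equivalent to retained ones. This forces $q_n\in\mathcal T$, a contradiction.

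**Step 2: proof of (4.1).** Let $\omega=L_1(M)^{1/2}$ on $\mathcal T$ and $\omega=M^{1/2}$ elsewhere. Apply (2.3) to the model potentials of Proposition 3.1, for which $\lambda\asymp M(q_j)$. Dividing by $\lambda^{1/2}$ and summing the squares with (A.1), we get
$$\|\omega1_{\mathcal T^c}v\|\lesssim\|M^{-1/2}K_Vv\|+\|O_p^{1/2}v\|.$$

Along each tube take a partition $\sum_j\alpha_j(q_1)^2=1$, with $\sum|\alpha_j'|^2\lesssim\mu^{2/3}$ and $\alpha_j$ supported in $|q_1-t_j|<\mu_j^{-1/3}$, where $\mu_j=\mu(t_j)$. The support of $\alpha_j\zeta$ lies in the interior of the parallelogram
$$|q_1-t_j|\le\mu_j^{-1/3},\qquad|q_2-\varphi(t_j)-\varphi'(t_j)(q_1-t_j)|\le2\kappa\mu_j^{-1/2}.$$
Since $\mu_j^{-2/3}\ll\mu_j^{-1/2}$, this parallelogram lies in the thick tube. On it, $|\mathrm{Hess}\,V-H(t_j)|\le C\kappa\mu_j^2$.

By Whitney's theorem [St, Chapter VI], a function with $C^2$ norm at most $\varepsilon$ on a convex body has an extension with $C^{1,1}$ norm at most $C_d\varepsilon$. Apply this to the second-order Taylor remainder of $V$. Then mollify at a sufficiently small scale and patch with $V$ near $\operatorname{supp}\alpha_j\zeta$. We obtain a model potential $U$, equal to $V$ there, with $|\mathrm{Hess}\,U-H(t_j)|\le C'\kappa\mu_j^2$.

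Let $\ell_j=\log(e+\mu_j)$ and $\Omega=\{\langle\nabla U\rangle^{2/3}\ge c\mu_j\}$, with $c$ so small that $\Omega\supset\operatorname{supp}(\alpha_j\zeta)\setminus\mathcal T$. For small $\kappa$, Lemma 2.2, (2.3) and (1.1) give
$$\|K_U^{-1}\|\lesssim\ell_j/\mu_j,\qquad\|K_U^{-1}1_\Omega\|=\|1_\Omega K_U^{-1}\|\lesssim\ell_j^{1/2}/\mu_j.$$
The equality comes from taking adjoints and changing $p$ to $-p$. Therefore
$$\|L_1(M)^{1/2}\alpha_j\zeta v\|\lesssim\|\omega^{-1}K_V(\alpha_j\zeta v)\|.$$
Since $\sum_j|\nabla(\alpha_j\zeta)|^2\lesssim\omega^2$, summing the squares completes the proof of (4.1).

**Step 3: conclusion.** Take $\psi$ from Lemma 4.2 with $\vartheta=0$. In each tube put $\psi_0(q)=\psi(q_1,\varphi(q_1))$, and set $\tilde\psi=(1-\zeta)\psi+\zeta\psi_0$. In the tubes,
$$|\psi-\psi_0|\le Ce^{-A},\qquad|\nabla\psi_0|\le C1_{\{\mu\ge e^B\}},$$
with $C$ independent of $A$ and $B$. For large $B$ it follows that $|\nabla\tilde\psi|\le Ce^{-A}\omega$ almost everywhere.

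For large $A$, Lemma 4.1 applies to $\phi=(e^{\tilde\psi}/\tilde\psi)^{1/2}\asymp L_1(M)^{1/2}$ and gives
$$\|L_1(M)u\|+\|L_1(M)^{1/2}O_p^{1/2}u\|\lesssim\|K_Vu\|.$$
Finally, apply (2.2) with $\vartheta=1$ to each $\chi_ju$, and sum by (A.1) and (A.2). The last inequality controls all the remainders, and (1.2) follows. ∎

## 5. Proof of Theorem 1.2(iii) and Theorem 1.3

We first build approximate subsolutions along a classical trajectory.

**Lemma 5.1.** *There are $n,R_0,C$, depending only on $d$ and $r$, with the following property. Let $R\ge R_0$, $4\le T\le R$ and $\iota\in\{0,1\}$. Let $Q$ be a polynomial of degree at most $r$, and let $z(t)=(x(t),v(t))$, $-T\le t\le0$, be an integral curve of $X_Q$. Assume that:*

- *the coefficients of $Q$, $|z(t)|$, and the norm of the linearized flow along $z$ between any two times are bounded by $R$;*
- *$v(t)\cdot\mathbf e\ge1/R$ for a fixed unit vector $\mathbf e$.*

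*Let $P=X_Q+\frac\iota2|v|^2+\mathcal R$. Here $\mathcal R$ is a real differential operator of order at most $2$, whose coefficients are polynomials of degree at most $r$ with coefficients bounded by $R^{-n}$. Then some $0\le u\in C_0^\infty$ satisfies*
$$\|(Pu)_+\|\le CT^{-1/2},\qquad\|1_{\Omega_I}u\|^2\ge|I|\exp\Big(-\iota\int_{-T}^0|v(t)|^2dt\Big)$$
*for every interval $I\subset[-T/2,-1]$, where $\Omega_I$ is the $1/R$-neighbourhood of $z(I)$.*

*Proof.* Let $\Phi_t$ be the flow of $X_Q$. Let $\mathcal D$ be the disc of radius $\delta=R^{-n_0}$ about $z(0)$ in the hyperplane $x\cdot\mathbf e=x(0)\cdot\mathbf e$. For $\zeta\in\mathcal D$, the difference $\Delta(t)=\Phi_t(\zeta)-z(t)$ satisfies
$$|\Delta(t)|\le R\delta+R^C\int_t^0|\Delta(s)|^2ds$$
as long as $|\Delta|\le1$. Hence $|\Delta|\le2R\delta$ on $[-T,0]$ if $n_0$ is large. The variational equation along $\Phi_t(\zeta)$ differs from that along $z$ by $O(R^C\delta)$. By Duhamel's formula, the first two derivatives of $\Psi(t,\zeta)=\Phi_t(\zeta)$ are then bounded by $R^C$.

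The map $\Psi$ is injective, because $x\cdot\mathbf e$ increases strictly along these trajectories. By Liouville's theorem its Jacobian is $v_\zeta\cdot\mathbf e\ge1/(2R)$, where $v_\zeta$ is the velocity component of $\zeta$.

Take a rescaled bump $0\le f\in C_0^\infty(\mathcal D)$ with $\int f^2\,v_\zeta\cdot\mathbf e\,d\zeta=1$. Take $0\le\chi\in C_0^\infty(-T,0)$, uniformly bounded in $C^2$, equal to $1$ on $[-T/2,-1]$, with $\chi'\le C/T$. Define
$$u(\Psi(t,\zeta))=\chi(t)D(t)f(\zeta),\qquad D(t)=\exp\Big(-\frac\iota2\int_{-T}^t|v(s)|^2ds\Big).$$
The lower bound is immediate. Moreover
$$(X_Q+\tfrac\iota2|v|^2)u=\chi'Df+O(R^2\delta)u,\qquad\|u\|_{H^2}\le R^{C(n_0)}.$$
Choosing $n_0$ and then $n$ large gives the upper bound. ∎

Let $W$ be a limiting polynomial, and take $q_h$ and $W_h=W+O(h^\epsilon)$ from Lemma B.1. In the variables $q=q_h+h^{1/2}x$, $p=h^{-1/2}v$,
$$hK_V=X_{W_h}+\tfrac12(v^2+h^2D_v^2),\qquad h^2\,\mathrm{Hess}\,V=\mathrm{Hess}\,W_h.\tag{5.1}$$

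*Proof of Theorem 1.2(iii).* By Lemma B.1 we may take $\nabla W(0)=0$ and $\mathrm{Hess}\,W(0)\ge0$. Let $Q$ be the lowest nonzero homogeneous part of $W$, of degree $k\ge2$. If $k=2$, then $Q\ge0$.

Put $\rho=h^{\epsilon/(k+1)}$ and replace $(x,v)$ by $(\rho x,\rho^{k/2}v)$. Set
$$\tau=h^{-1}\rho^{k/2-1}\in[1,h^{-1}],\qquad Q_h=\rho^{-k}W_h(\rho\,\cdot)=Q+O(\rho).$$
Then $\mathrm{Hess}\,V=\tau^2\mathrm{Hess}\,Q_h$ and $K_V=\tau P$, where
$$P=X_{Q_h}+\tfrac12\big(\rho^{k/2+1}v^2+h^2\rho^{1-3k/2}D_v^2\big)=X_Q+\mathcal R,$$
and $\mathcal R$ has coefficients $O(\rho)$.

Suppose $\|\Lambda_3^{1-\delta}u\|\lesssim\|K_Vu\|$. If $|\mathrm{Hess}\,Q_h|\ge c$ on a set $\Omega$, Lemma 2.3 gives
$$\|1_\Omega u\|\lesssim h^{-\delta}\|(Pu)_+\|,\qquad0\le u\in C_0^\infty.\tag{5.2}$$
We contradict this for small $\delta$.

**Case 1: $Q\ge0$.** Let $G_R=\{Q\le1,\ |x|\le R\}$. We claim that, for large $R$, $|\mathrm{Hess}\,Q|\ge c$ on a subset $G_R'$ of measure at least $c|G_R|$.

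Choose a unit vector $\mathbf e$ with $Q(\mathbf e)>0$. On each line parallel to $\mathbf e$, $Q$ is a polynomial $f\ge0$ of degree $k$ with leading coefficient $Q(\mathbf e)$. So the components of $\{f\le1\}$ have bounded length. Consider a component $I$ meeting $\frac12G_R$. It lies in $G_R$ and contains a point where $f\le\frac14$, while $f=1$ at its endpoints. Thus $\max_I|f''|\ge2c$. By Markov's inequality for polynomials, $|f''|\ge c$ on a fixed proportion of $I$. These components cover $\frac12G_R$, and Fubini's theorem proves the claim.

Let $u=\chi(x/R)\,g(v^2/2+Q(x))$. Here $\chi,g\ge0$ are smooth cutoffs, $\chi=1$ on $B(0,1)$ with support in $B(0,2)$, and $g=1$ on $[0,2]$ with $g=0$ on $[3,\infty)$. By homogeneity $u$ is supported over $2G_R$. Since $X_Q$ annihilates the second factor,
$$\|X_Qu\|\lesssim R^{-1}|G_R|^{1/2},\qquad\|\mathcal Ru\|\lesssim\rho R^C,\qquad\|1_{G_R'}u\|\gtrsim|G_R|^{1/2}\gtrsim1.$$
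Taking $R=h^{-c'}$ with $c'$ small contradicts (5.2) for $\delta<c'$.

**Case 2: $Q$ takes negative values.** Then $k\ge3$. Let $\mathbf e$ minimize $Q$ on the unit sphere, so that $\nabla Q(\mathbf e)=kQ(\mathbf e)\mathbf e$ with $Q(\mathbf e)<0$. For a suitable $a>0$,
$$x(t)=a(1-t)^{-2/(k-2)}\mathbf e$$
solves $x''=-\nabla Q(x)$. Along this trajectory, $\mathrm{Hess}\,Q=(1-t)^{-2}\mathrm{Hess}\,Q(a\mathbf e)\ne0$. The linearized equation is therefore an Euler equation, and its flow on $[-T,0]$ is bounded by a power of $T$.

Lemma 5.1 applies with $\iota=0$, $R=T^C$ and $T=h^{-c'}$, for small $c'$. Taking $\Omega=\Omega_{[-2,-1]}$ contradicts (5.2) for $\delta<c'/2$. ∎

*Proof of Theorem 1.3.* Suppose that the $i$-th term can be improved to $\Phi$. Uniformly in $s$, we have $\min(s,1/h)\le o(\log^{a_i}(1/h))(1+\Phi(s))$ as $h\to0$. Hence
$$\|\min(h\Lambda_i,1)u\|\le o(\log^{a_i}(1/h))\,\|hK_Vu\|.\tag{5.3}$$

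**Step 1: $i=1,3$.** By Lemma B.1 there is a limiting polynomial $W$ with $\nabla W(0)=0$, whose Hessian at $0$ has lowest eigenvalue $-\nu^2<0$. Let $\mathbf e$ be a corresponding unit eigenvector. For small fixed $a>0$, the strong unstable manifold contains a trajectory
$$z(t)=ae^{\nu t}(\mathbf e,\nu\mathbf e)+O(a^2e^{2\nu t}),\qquad t\le0.$$
It is obtained by contraction in Duhamel's formula, in the norm $\sup_{t\le0}e^{-\nu t}|z(t)|$.

Apply Lemma 5.1 to (5.1), with $Q=W$, $\iota=1$, $R=e^{CT}$ and $T=c'\log(1/h)$ for small $c'$. We obtain $u\ge0$ with
$$\|(hK_Vu)_+\|\lesssim T^{-1/2},\qquad\|1_{\{h\Lambda_3\ge c\}}u\|\gtrsim T^{1/2},\qquad\|1_{\{|v|\ge c\}}u\|\gtrsim1.$$
For $i=3$, this contradicts (5.3) and Lemma 2.3.

For $i=1$, split an arbitrary $f$ spectrally at $hO_p=1$ and use $\|p^2f\|\lesssim\|O_pf\|$ on the lower part. This gives $\|1_{\{|v|\ge c\}}f\|\lesssim\|\min(hO_p,1)f\|$. So (5.3) and Lemma 2.3 again give a contradiction.

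**Step 2: $i=2,4$ and $V=q_1q_2q_3$.** After a rotation, $V=\frac12q_3(q_2^2-q_1^2)$. With $q_h=(0,0,h^{-2})$, formula (5.1) holds with
$$W_h=\tfrac12(1+h^{5/2}x_3)(x_2^2-x_1^2).$$
Put $T=\log(1/h)$ and $f(\xi)=\xi^{-1/2}\chi(-T^{-1}\log\xi)$, extended by zero, where $0\ne\chi\in C_0^\infty(\frac14,\frac12)$. Then $f$ is supported in $[h^{1/2},h^{1/4}]$, and $\|(\xi\partial_\xi+\frac12)f\|\lesssim T^{-1}\|f\|$. With a fixed radial bump $G$ on $\mathbb R^2$, set
$$u=f(x_1+v_1)\,f(x_1-v_1)\,G(x_2/a,v_2/a)\,G(x_3,h^{-1/2}v_3).$$
The field $v_1\partial_{x_1}+x_1\partial_{v_1}$ equals $\xi_+\partial_{\xi_+}-\xi_-\partial_{\xi_-}$ in the variables $\xi_\pm=x_1\pm v_1$. The field $v_2\partial_{x_2}-x_2\partial_{v_2}$ annihilates $u$. For $h\le a\le1$ it follows that
$$\|hK_Vu\|\lesssim(T^{-1}+a^2+h^2a^{-2}+h^{1/2})\|u\|.$$
On the support of $u$ we have $h\Lambda_2\gtrsim|x_2|^{2/3}$. Also $h\Lambda_4\ge|hD_{x_2}|^{2/3}$. Take $a=T^{-1/2}$ for $i=2$ and $a=hT^{1/2}$ for $i=4$. In both cases
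$$\|\min(h\Lambda_i,1)u\|\gtrsim T^{-1/3}\|u\|\gtrsim T^{2/3}\|hK_Vu\|,$$
which contradicts (5.3). Finally, (1.3) fails on the coordinate axes for this $V$, so Step 1 covers the other two terms. ∎

## 6. Applications

**Example 1.** Let $V$ be a homogeneous polynomial of degree $r\ge3$ that is invariant under no nonzero translation.

If $\mathrm{Tr}_{-,V}>0$ at every nonzero critical point, then $m\gtrsim\langle q\rangle^{(r-2)/2}$. So $(A_2)$ and (1.2) hold. Otherwise $m=1$ on a ray $\mathbb R_+\mathbf e$. On that ray $M$ is unbounded, because $\nabla^{r-1}V(\mathbf e)=\nabla^{r-1}\partial_{\mathbf e}V\ne0$. Thus the sufficient condition of [Be2] is also necessary for these polynomials.

In particular, (1.2) holds for $-q_1^2q_2^2$ and for $-q_1^2(q_1^2+q_2^2)^n$ with any $n\ge1$. By Theorem 1.3, the estimate $\|O_pu\|\lesssim\|K_Vu\|$ is false for these potentials.

**Example 2.** On $\mathbb R^2$, let $b=1+q_2^2$ and $V=-q_1^2b^2-q_1^4b^n$, with $n\ge1$. The diagonal entries of the Hessian give
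$$m^2\gtrsim b^2+q_1^2b^n+q_1^2b+q_1^4b^{n-1}.$$
This expression dominates every derivative of order $2$ or $3$ except $\partial_1^3V$, and $|\partial_1^3V|=24|q_1|b^n\lesssim m^{1+n/2}$. On $q_1=0$ we have $m\asymp b$ and $M\gtrsim b^{n/3}$.

Hence (1.2) holds for $n\le3$, and a power is lost for $n\ge4$. The assumption of [Be1] already fails for $n=2$.

**Example 3.** On $\mathbb R^4$, let
$$V=-\tfrac12(q_1^2F+q_2^2q_3^4),\qquad F=b^2+b^3q_2^2,\qquad b=1+q_3^2+q_4^2.$$
We first check $(A_{5/2})$. Put $F_*=b^3+b^2q_2^2\le bF$. The diagonal entries of the Hessian and $\partial_1V$ give
$$F+q_1^2F_*\lesssim m^2,\qquad|q_1|F\le m^{3/2},\qquad b\lesssim m.$$
Moreover $|\nabla F|\lesssim b^{1/2}F$ and $|\nabla^2F|+|\nabla^3F|\lesssim F_*$. The derivatives of $q_2^2q_3^4$ of orders $2$ and $3$ are $O(F)$. Leibniz' rule now gives $(A_{5/2})$.

We show that $\|L_a(\Lambda_3)u\|\lesssim\|K_Vu\|$ forces $a\ge7/6$. Put $T=c'\log(1/h)$ and $\varepsilon=T^{-2/3}$. Choose $q_h=(0,0,q_3,q_4)$ with $b=1/h$ and $q_3^2=\varepsilon/h$. Then (5.1) holds with $W_h=Q+O(h)$, where
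$$Q=-\tfrac12x_1^2(1+x_2^2)-\tfrac12\varepsilon^2x_2^2.$$
Consider the trajectory $x_2=\varepsilon^{-1/2}e^{\varepsilon t}$, $t\le0$, with the other positions zero. It satisfies $\int|v|^2dt\le\frac12$.

The linearized equation in the first variable is $\xi''=w^2\xi$, with $w=\langle x_2\rangle$. Here $|w'|\le w$ and $\int_{-T}^0w\,dt\le T+\varepsilon^{-3/2}=2T$. Gronwall's lemma, applied to $(w\xi,\xi')$, bounds its flow by $e^{CT}$. The other linearized equations have bounded coefficients.

For small $c'$, Lemma 5.1 applies with $\iota=1$ and $R=e^{CT}$. Take $I=[-1/\varepsilon,-1]$, so that $\Lambda_3\asymp h^{-1}\varepsilon^{-1/2}$ on $\Omega_I$. Lemma 2.3 gives $\varepsilon^{-1}T^{-a}\lesssim T^{-1/2}$, that is, $a\ge7/6$.

## Appendix A. Slow weights and partitions of unity

A function $\sigma\ge1$ is *slow* if, for some $c>0$, $\sigma(q')\asymp\sigma(q)$ whenever $|q-q'|\le c\sigma(q)^{-1/2}$.

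**Lemma A.1.** *Let $\sigma$ be slow and $\kappa>0$ small. There is a smooth locally finite partition $\sum\chi_j^2=1$, with $\operatorname{supp}\chi_j\subset B(q_j,\kappa\sigma(q_j)^{-1/2})$ and $\sum|\nabla\chi_j|^2\lesssim\sigma$. For $u_j=\chi_ju$, $a\ge0$ and $1\le i\le4$,*
$$\sum_j|K_Vu_j|^2\lesssim|K_Vu|^2+\sigma|pu|^2\quad\text{pointwise},\tag{A.1}$$
$$\|L_a(\Lambda_i)u\|^2\lesssim\sum_j\|L_a(\Lambda_i)u_j\|^2+\|\sigma^{1/2}u\|^2.\tag{A.2}$$

*Proof.* Take the partition associated with the slowly varying metric $\kappa^{-2}\sigma\,dq^2$ [Hö, Section 1.4], and normalize it in $\ell^2$. Then (A.1) follows from $[K_V,\chi_j]=p\cdot\nabla\chi_j$. For $i\le3$, (A.2) holds because $\Lambda_i$ commutes with $\chi_j$.

For $i=4$, put $k(y)=|y|^{-d-4/3}\log^{-2a}(e+1/|y|)$. Plancherel's theorem gives
$$\|L_a(\Lambda_4)u\|^2\asymp\|u\|^2+\int_{|y|\le1}\|u(\cdot+y,\cdot)-u\|^2k(y)\,dy.$$
We have $\sum_j|\chi_j(q+y)-\chi_j(q)|^2\lesssim\sigma(q)|y|^2$. This follows from the gradient bound for $|y|\le c\sigma(q)^{-1/2}$, and it is trivial otherwise. Hence
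$$|u(q+y,p)-u(q,p)|^2\lesssim\sum_j|u_j(q+y,p)-u_j(q,p)|^2+\sigma(q)|y|^2|u(q,p)|^2.$$
Since $|y|^2k(y)$ is integrable on the unit ball, (A.2) follows. ∎

## Appendix B. Limiting polynomials and the Tarski–Seidenberg theorem

Let $V$ be a polynomial and let $M$ be as in Section 4. Put
$$W_q(x)=M(q)^{-1}\big(V(q+M(q)^{-1/2}x)-V(q)\big).$$
These polynomials satisfy $|\nabla^kW_q(0)|\le1$, so they form a bounded set. A *limiting polynomial* is a limit $W$ of $W_{q_n}$ with $M(q_n)\to\infty$. It satisfies $W(0)=0$ and $\max_k|\nabla^kW(0)|=1$.

**Lemma B.1.**

1. *$M$ is slow.*
2. *$(A_{5/2})$ is equivalent to $M\lesssim m$. It fails exactly when some limiting polynomial has $\nabla W(0)=0$ and $\mathrm{Hess}\,W(0)\ge0$.*
3. *(1.3) is equivalent to $M\lesssim M_1$. It fails exactly when some limiting polynomial has $\nabla W(0)=0$.*
4. *For each limiting polynomial $W$ there is $\epsilon\in(0,1]$ such that, for all small $h>0$, some $q_h$ satisfies $M(q_h)=1/h$ and $W_h:=W_{q_h}=W+O(h^\epsilon)$ coefficientwise.*

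*Proof.* (1) Taylor's formula gives $M(q')\le CM(q)$ for $|q-q'|\le M(q)^{-1/2}$. If moreover $M(q')\le M(q)$, the roles of $q$ and $q'$ can be exchanged.

(2) By compactness, $M/m$ is unbounded exactly when a limiting polynomial of the stated kind exists. Clearly $M\lesssim m$ implies $(A_{5/2})$. Conversely, $(A_{5/2})$ passes to the limit as
$$|\mathrm{Hess}\,W|^{1/2}+|\nabla^3W|^{2/5}\lesssim|\nabla W|^{2/3}+\mathrm{Tr}_{-,W}^{1/2}\quad\text{on }\mathbb R^d.$$
If $\nabla W(0)=0$ and $\mathrm{Hess}\,W(0)\ge0$, this forces $W$ to vanish at $0$ to an order $k\ge3$. Along a generic ray we then get $t^{2(k-3)/5}\lesssim t^{(k-2)/2}$ as $t\to0$, which is false.

(3) The argument is the same. Condition (1.3) gives $|\mathrm{Hess}\,W|\lesssim|\nabla W|^{4/3}$. Vanishing to an order $k\ge2$ would imply $t^{k-2}\lesssim t^{4(k-1)/3}$ as $t\to0$, which is false.

(4) By the Tarski–Seidenberg theorem, the set $\{(1/M(q),W_q):q\in\mathbb R^d\}$ is semialgebraic. Its closure contains $(0,W)$. The curve selection lemma [BCR, Proposition 8.1.13] gives an analytic arc $(h(t),W(t))$ that starts at $(0,W)$ and lies in this set for $t>0$. Then $h(t)\sim ct^n$ for some $c>0$ and integer $n\ge1$, while $W(t)-W=O(t)$. Take $\epsilon=1/n$. ∎
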